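# A short proof of the joint sum–max limit theorem for heavy-tailed processes with long memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai and Tang studied the joint limit of the partial sums and the maxima of an infinitely divisible process driven by a null-recurrent Markov chain. We give a short proof for both infinite and finite variance. It uses neither of the known marginal limit theorems, and it removes two hypotheses. We also correct the infinite-variance limit: the sup measure must retain the signs of the Poisson jumps.

## 1. The theorem

### The model

Consider an irreducible, aperiodic, null-recurrent Markov chain on $\mathbb Z$, with path laws $P_i$ and invariant measure $\pi$, where $\pi_0=1$. The measure $\mu=\sum_i\pi_iP_i$ on paths $y=(y_k)_{k\ge0}$ is shift invariant. Let $\Lambda$ be a symmetric infinitely divisible random measure on path space with
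$$\mathbb E e^{i\theta\Lambda(A)}=\exp\Big(-\mu(A)\int(1-\cos\theta x)\,\rho(dx)\Big),$$
where $\rho$ is a symmetric Lévy measure. For $k\ge1$, $t\in[0,1]$ and $B\subset[0,1]$, put
$$X_k=\Lambda(\{y:y_k=0\}),\qquad S_n(t)=\sum_{k\le nt}X_k,\qquad M_n(B)=\max_{k/n\in B}X_k,$$
with $\max\emptyset=-\infty$.

Let $\varphi=\min\{k\ge1:y_k=0\}$ and $\bar\rho(x)=\rho((x,\infty))$. We assume throughout that

- $P_0(\varphi>n)$ is regularly varying with index $-\beta$, where $0<\beta<1$;
- $\bar\rho$ is regularly varying at infinity with index $-\alpha<0$.

The wandering rate is
$$w_n=\mu(\varphi\le n)=\sum_{k=1}^nP_0(\varphi\ge k)\sim \frac{nP_0(\varphi>n)}{1-\beta}.$$
With $\rho^{\leftarrow}(z)=\inf\{x>0:\bar\rho(x)\le z\}$, set
$$b_n=\rho^{\leftarrow}(1/w_n),\qquad \gamma_n=\frac{n}{\Gamma(2-\beta)w_n},\qquad d_n=\frac n{\sqrt{w_n}},\qquad v(\Delta)=\int_\Delta x^2\rho(dx).$$

### The limit

Let $\sigma$ be the subordinator with $\mathbb Ee^{-\lambda\sigma(s)}=e^{-s\lambda^\beta}$. Let $V$ be independent of $\sigma$, with $\mathbb P(V\le t)=t^{1-\beta}$ on $[0,1]$. Take three independent sequences: i.i.d. copies $\sigma_j$ of $V+\sigma$, i.i.d. fair signs $\varepsilon_j$, and unit-rate Poisson arrival times $\Gamma_j$.

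Let $R_j$ be the closed range of $\sigma_j$, and let $L_j(t)=\inf\{s:\sigma_j(s)>t\}$. Define
$$\xi_j=\varepsilon_j(\Gamma_j/2)^{-1/\alpha},\qquad S(t)=\sum_j\xi_jL_j(t),\qquad M(B)=\sup_{t\in B}\sum_j\xi_j^+\mathbf 1\{t\in R_j\}.$$
We use $S$ only for $\alpha<2$. Then $\sum_j\xi_j^2L_j(1)^2<\infty$ a.s., since $\mathbb EL_1(1)^2<\infty$. The random signs therefore make the series converge a.s. for each $t$.

**Theorem.** *The following limits hold in $D[0,1]\times SM[0,1]$, with the $J_1$ and sup vague topologies.*

**(a)** *If $\alpha<2$, then*
$$\Big(\frac{S_n}{b_n\gamma_n},\frac{M_n}{b_n}\Big)\Rightarrow(S,M).$$

**(b)** *If $v(\mathbb R)<\infty$, then*
$$\Big(\frac{S_n}{d_n},\frac{M_n}{b_n}\Big)\Rightarrow(c_\beta B_H,M),\qquad c_\beta^2=\frac{2v(\mathbb R)}{\Gamma(2-\beta)\Gamma(2+\beta)}.$$
*Here $B_H$ is a fractional Brownian motion independent of $M$, with $H=(1+\beta)/2$ and $\mathbb EB_H(t)^2=t^{2H}$.*

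### Previous results, and two corrections

The limit of the sum is due to Owada and Samorodnitsky [OS] for $\alpha<2$. For finite variance it is [Sa, Theorem 9.4.7]. The limit of the maximum is due to Samorodnitsky and Wang [SW]. Parts (a) and (b) are Theorems 3.2 and 3.1 of Bai and Tang [BT], with two corrections to their arXiv text.

1. In (a), they pair the same process $S$ (their $C_\alpha^{-1/\alpha}S$) with
$$M'(B)=\sup_{t\in B}\sum_j\Gamma_j^{-1/\alpha}\mathbf 1\{t\in R_j\}.$$
Poisson thinning gives $M'\overset d=M$. The last step of their Proposition 4.6 uses this identity jointly with the sum, where it fails. **Their Theorem 3.2 is false as printed**, as we prove in Section 6. Part (a) is the correct statement, with the same normalizations, topologies and marginals.

2. In (b), our $c_\beta$ equals theirs, because $\mathbb E\sigma(1)^{-2\beta}=2/\Gamma(1+2\beta)$. Their normalization $\mathbb EB_H(t)^2=t^{2H}/2$ should read $t^{2H}$; see (10).

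### What is new

The only earlier proof of joint convergence that I know is that of [BT]. It develops a convergence criterion for the product space, Poissonizes the renewal processes, proves a limit theorem for subordinators, and then removes the Poissonization. It also imports:

- convergence of intersections and non-cancellation from [SW, Theorems 2.1 and 5.4, Lemma 5.5];
- series estimates from [BOW];
- tightness and the Gaussian limit from [OS] and [Sa].

None of these steps or results is used here. We keep the series representation and the split into large and small jumps from [SW, BT], and make three changes.

- **One coupling.** In (a), each coordinate converges in probability on a common space, so joint convergence is automatic. A single maximal inequality controls the whole path of the sum.
- **First moments for intersections.** Restart the sets when they first come close, and count their expected later encounters. This proves both of the intersection statements we need.
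- **Independence for non-cancellation.** The maximizer of the large positive jumps is independent of the large negative jumps, so with high probability they miss it.

The proof also dispenses with two assumptions of [BT]:
$$\sup_n\frac{nP_0(\varphi=n)}{P_0(\varphi>n)}<\infty,\qquad\qquad \bar\rho(x)=O(x^{-\alpha_0})\ \text{ as }x\downarrow0,\text{ for some }\alpha_0<2.$$

From now on, either $\alpha<2$ or $v(\mathbb R)<\infty$. We write $\|\cdot\|$ for the supremum norm on $[0,1]$. Positive constants $c,C$ depend only on the model.

## 2. Classical facts and the coupling

Let $0=\tau_0<\tau_1<\cdots$ be the visit times to $0$ under $P_0$. Put $u_k=P_0(y_k=0)$ and $U_n=\sum_{k=0}^nu_k$. Besides basic facts on regular variation, Poisson processes and weak convergence, we use the following. Each concerns a single renewal process or subordinator.

**(F1)** $(\tau_{\lfloor\gamma_ns\rfloor}/n)_{s\ge0}\Rightarrow\sigma$ in the $J_1$ topology [Sk].

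**(F2)** $U_n\sim\gamma_n/\Gamma(1+\beta)$ [BGT, §8.6].

**(F3)** If $\beta>1/2$, then $u_nw_n$ tends to a positive constant ([GL]; see also [CD, Theorem 1.4]).

**(F4)** The last point before $t$ of the closed range of $\sigma$, divided by $t$, has the $\mathrm{Beta}(\beta,1-\beta)$ law [Be]. Hence this range meets $[t-\delta,t]$ with probability at least $c(\delta/t)^{1-\beta}$, for $0<\delta\le t$.

A sup measure has the form $m(B)=\sup_Bf$, with $f:[0,1]\to[-\infty,\infty]$ upper semicontinuous. The space $SM[0,1]$ is compact and metrizable [V]. Convergence $m_n\to m$ means that $\liminf m_n(G)\ge m(G)$ for open $G$, and $\limsup m_n(F)\le m(F)$ for compact $F$.

*It suffices that $m_n(J)\to m(J)$ for every closed dyadic interval $J$.* Indeed, $G$ is a union of such intervals. If $z>m(F)$, then $F$ is covered by finitely many of them lying inside the open set $\{f<z\}$. By passing to subsequences, the same criterion applies to convergence in probability.

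### The visit sets

Let $Z_n=\{k\ge1:y_k=0\}$ under the probability measure $\mu(\,\cdot\cap\{\varphi\le n\})/w_n$. By the Markov property, $Z_n$ has the law of $\{\varphi_n+\tau_i:i\ge0\}$. Here $\varphi_n$ is independent of $\tau$, and $\mathbb P(\varphi_n\le k)=w_k/w_n$ for $k\le n$. In particular, $\varphi_n/n\Rightarrow V$.

By shift invariance,
$$\mathbb P(k_1,\dots,k_p\in Z_n)=\frac{u_{k_2-k_1}\cdots u_{k_p-k_{p-1}}}{w_n},\qquad 1\le k_1\le\dots\le k_p\le n.\tag{1}$$
Likewise, $Z_n$ meets a given block of $m$ consecutive integers with probability at most $w_m/w_n$.

By (F1), the process $(\varphi_n+\tau_{\lfloor\gamma_ns\rfloor})/n$ converges in law to $V+\sigma(s)$. Skorokhod's representation theorem gives copies $\sigma_{j,n}$ of it with $\sigma_{j,n}\to\sigma_j$ a.s. in $J_1$. We take these couplings independent over $j$, and independent of all signs and arrival times.

The range $R_{j,n}$ of $\sigma_{j,n}$ is a copy of $Z_n/n$. The inverse of $\sigma_{j,n}$ is exactly the normalized counting function:
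$$L_{j,n}(t):=\inf\{s:\sigma_{j,n}(s)>t\}=\#(R_{j,n}\cap[0,t])/\gamma_n.$$

**Lemma 1** (compare [BT, Proposition 3.5] and [CS, Proposition A.4]). *Almost surely, $\|L_{j,n}-L_j\|\to0$ and $\operatorname{dist}(t,R_{j,n})\to\operatorname{dist}(t,R_j)$ for all $t\ge0$. For every bounded interval $J$,*
$$\mathbb P(R_j\cap J\ne\emptyset)\le|J|^{1-\beta}.\tag{2}$$
*In particular, $R_j$ a.s. misses any fixed point.*

*Proof.* There are time changes $\lambda_n\to\mathrm{id}$ with $\sigma_{j,n}\circ\lambda_n\to\sigma_j$ locally uniformly. Time changes preserve ranges, and the paths increase to infinity, so the distances converge.

Since $\sigma_j$ is strictly increasing, the inverses converge pointwise and $L_j$ is continuous. Monotonicity makes this convergence uniform.

For open $J$, Fatou's lemma bounds the left side of (2) by $\lim_n w_{\lceil n|J|\rceil}/w_n=|J|^{1-\beta}$. Enlarging $J$ slightly gives the general case. ∎

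### The process

Put $x_{j,n}=\varepsilon_j\rho^{\leftarrow}(\Gamma_j/(2w_n))$. The pairs $(x_{j,n},R_{j,n})$ with $x_{j,n}\ne0$ form a Poisson process with intensity $w_n\rho\otimes\mathrm{Law}(Z_n/n)$. For each $n$ we may therefore take
$$X_k=\sum_jx_{j,n}\mathbf 1\{k/n\in R_{j,n}\},\qquad 1\le k\le n.\tag{3}$$
This is the usual series representation [Sa, Theorem 3.4.3]: the two random vectors have the same Lévy–Khintchine formula.

Let $X_k^\Delta$ be the part of (3) with $x_{j,n}\in\Delta$. For $r\in(0,1]$, write
$$X=X^{\rm pos}+X^{\rm neg}+X^{\rm sm},$$
corresponding to $\Delta=(rb_n,\infty)$, $(-\infty,-rb_n)$ and $[-rb_n,rb_n]$. These three processes are independent.

Regular variation and the monotonicity of $|x_{j,n}|$ in $j$ give, almost surely,
$$x_{j,n}/b_n\to\xi_j,\qquad \{j:|x_{j,n}|>rb_n\}=\{j:|\xi_j|>r\}\ \text{ for all large }n.\tag{4}$$
The last set is finite.

## 3. Intersections

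Convergence of sets does not in general imply convergence of their intersections. The next lemma shows that here it does. Part (i) is known [H, SW], and part (ii) replaces Theorems 2.1 and 5.4 of [SW]. The proof adapts the classical first-entrance argument for hitting probabilities.

**Lemma 2.** *Let $p\ge1$ be an integer and $q=p(1-\beta)$. For $J=[a,b]\subset[0,1]$ with $a<b$, set*
$$A=\{J\cap R_1\cap\dots\cap R_p\ne\emptyset\},\qquad A_n=\{J\cap R_{1,n}\cap\dots\cap R_{p,n}\ne\emptyset\}.$$

*(i) If $q\ge1$, then $\mathbb P(A)=0$.*

*(ii) For every $p$, $\mathbf 1_{A_n}\to\mathbf 1_A$ in probability.*

*Proof.* Divide $[a,\infty)$ into closed cells of length $\delta$. Call a cell *shared* if all $p$ sets meet it.

The following **restart property** holds for both the discrete and the limiting sets. Let $g_j(x)$ be the first point of the $j$th set in $[x,\infty)$. The event that $[x,x+\delta]$ is the first shared cell depends only on the values $g_j(x')$ with $x'\le x$. Apply the strong Markov property to each set separately. Given this event and the points $g_j(x)$, the sets continue from those points as independent undelayed copies.

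**(i)** We may take $J=[0,1]$. Let $\delta=1/m$. By (2), the expected number of shared cells among the first $2m$ is at most $2m^{1-q}$.

Suppose the first shared cell is among the first $m$, as it is on $A$, and restart there. Seen from a restart point, the $i$th subsequent cell is $[t-\delta,t]$ with $i\delta\le t\le(i+1)\delta$. By (F4), it is shared with conditional probability at least $c^p(i+1)^{-q}$. Hence
$$\mathbb P(A)\;c^p\sum_{i=1}^m(i+1)^{-q}\le2m^{1-q}.$$
Let $m\to\infty$. If $q>1$, the right side tends to zero. If $q=1$, the sum diverges. In both cases $\mathbb P(A)=0$.

**(ii)** If $A_n$ occurs infinitely often, then compactness of $J$ and Lemma 1 show that $A$ occurs. Thus $\mathbb P(A_n\setminus A)\to0$.

It remains to show that $\mathbb P(A\setminus A_n)\to0$. For $q\ge1$, use (i). For $p=1$, use Lemma 1 and the fact that $R_1$ a.s. misses $a$ and $b$. So assume $p\ge2$ and $q<1$. Then $\beta>1/2$, and (F3) applies.

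Fix $0<2\delta<h<(b-a)/2$. On $A$, apart from an event of probability at most $(2h)^{1-\beta}$, the sets $R_j$ have a common point in $[a,b-2h]$. This point is a.s. interior to a cell. By Lemma 1, the sets $R_{j,n}$ share that cell for all large $n$.

It therefore suffices to bound the probability of $A_n^c$ given that the first cell shared by the $R_{j,n}$ is $[x,x+\delta]$, with $x\le b-2h$. Condition on this event and on the restart points. Measured in integer time from $\lceil nx\rceil$, the restart points are integers $e_1,\dots,e_p\in[0,n\delta]$.

Let $N$ count the common renewals at times $0\le k\le nh$ on this clock. For $n\ge1/h$, the event $N>0$ implies $A_n$. Put $Q(z)=\sum_{0\le k\le z}u_k^p$. The Markov property at the first common renewal gives, under our conditioning,
$$\mathbb EN\le\mathbb P(N>0)\,Q(nh).$$
On the other hand, (F3) and the monotonicity of $w$ give $u_{k-e}\ge(1-o(1))u_k$, uniformly for $k>2n\delta$ and $0\le e\le n\delta$. Thus, uniformly in the conditioning,
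$$\mathbb EN\ge\sum_{2n\delta<k\le nh}\ \prod_{j=1}^pu_{k-e_j}\ge(1-o(1))\big(Q(nh)-Q(2n\delta)\big).$$
By Karamata's theorem, $Q$ is regularly varying with index $1-q>0$. Consequently,
$$\limsup_n\mathbb P(A\setminus A_n)\le(2h)^{1-\beta}+(2\delta/h)^{1-q}.$$
Let $\delta\downarrow0$, and then $h\downarrow0$. ∎

## 4. Two bounds for the remainder

For $\alpha<2$, Karamata's theorem gives
$$v([-rb_n,rb_n])\sim\frac{2\alpha}{2-\alpha}\,r^{2-\alpha}\,\frac{b_n^2}{w_n}.\tag{5}$$

**Lemma 3.** *(i) If $\Delta$ is symmetric, $v(\Delta)<\infty$ and $m\le n$, then*
$$\mathbb E\max_{k\le m}(X_1^\Delta+\dots+X_k^\Delta)^2\le Cv(\Delta)\,d_m^2.$$

*(ii) There is a constant $K$ such that, for every $r\in(0,1]$,*
$$\mathbb P\Big(\max_{k\le n}|X_k^{\rm sm}|>Krb_n\Big)\to0.$$

*Proof.* (i) The process $X^\Delta$ is the original model with $\rho$ restricted to $\Delta$. It is stationary and centred, and (1) gives
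$$\mathbb EX_k^\Delta X_l^\Delta=v(\Delta)u_{|k-l|}.\tag{6}$$
A sum over a block of length $2^i$ therefore has second moment at most $2^{i+1}v(\Delta)U_{2^i}$.

Now use the usual dyadic chaining. There are at most $m2^{-i}$ dyadic blocks of length $2^i$ in $\{1,\dots,m\}$. Each $\{1,\dots,k\}$ is a disjoint union of dyadic blocks, at most one of each length. So the $L^2$ norm of the largest absolute partial sum is at most
$$\sum_{i:\,2^i\le m}\big(2m\,v(\Delta)U_{2^i}\big)^{1/2}.$$
Since $U_{2^{i+1}}/U_{2^i}\to2^\beta>1$, this sum is at most a constant times its last term. Finally, $mU_m\le Cd_m^2$ by (F2).

(ii) The ratio $v([-b_n,b_n])/b_n^2$ is $O(1/w_n)$ if $\alpha<2$, and $O(b_n^{-2})$ if $v(\mathbb R)<\infty$. In either case it is $O(n^{-2\theta})$ for some $\theta>0$.

Take $\lambda=\theta\log n/(rb_n)$. Since $\cosh z-1\le z^2e^{|z|}$,
$$\log\mathbb Ee^{\pm\lambda X_k^{\rm sm}}=\int_{|x|\le rb_n}(\cosh\lambda x-1)\,\rho(dx)\le\lambda^2n^\theta v([-b_n,b_n])\to0.$$
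With $K=2/\theta$, Markov's inequality and a union bound show that the probability in (ii) is at most $2n\cdot n^{-2}(1+o(1))$. ∎

## 5. Proof of the theorem

### The maximum, in both cases

Let $M_n^r(B)=b_n^{-1}\max_{k/n\in B}X_k^{\rm pos}$. Define $M^r$ like $M$, keeping only the terms with $\xi_j>r$. Fix a closed dyadic interval $J$.

By (4), for all large $n$,
$$M_n^r(J)=\max_{I\subset\{j:\,\xi_j>r\}}\mathbf 1\Big\{J\cap\bigcap_{j\in I}R_{j,n}\ne\emptyset\Big\}\sum_{j\in I}\frac{x_{j,n}}{b_n}.$$
The same formula with $R_j$ and $\xi_j$ gives $M^r(J)$. Conditionally on the signs and arrival times, this is a maximum over a fixed finite family. Lemma 2(ii) therefore yields
$$M_n^r(J)\to M^r(J)\quad\text{in probability}.\tag{7}$$

By Lemma 2(i), almost surely every point of $[0,1]$ lies in fewer than $1/(1-\beta)$ of the sets $R_j$. Hence
$$0\le M(B)-M^r(B)\le r/(1-\beta)\quad\text{for all nonempty }B\subset[0,1].\tag{8}$$
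In particular, the function defining $M$ is a uniform limit of upper semicontinuous functions, so $M\in SM[0,1]$.

Let $\kappa$ be the first maximizer of $X_k^{\rm pos}$ over $k/n\in J$. For fixed $k$, the expected number of terms contributing to $X_k^{\rm neg}$ is $\bar\rho(rb_n)$, by (1). Since $\kappa$ is independent of $X^{\rm neg}$,
$$\mathbb P(X_\kappa^{\rm neg}\ne0)\le\bar\rho(rb_n)\to0.$$
Bound $M_n(J)$ below by $X_\kappa$, and above by dropping $X^{\rm neg}\le0$. Lemma 3(ii) then gives
$$\mathbb P\big(|M_n(J)/b_n-M_n^r(J)|>Kr\big)\to0.\tag{9}$$
Since $r$ is arbitrary, (7)–(9) show that **$M_n/b_n\to M$ in probability in $SM[0,1]$.**

### The sum in case (a)

For $0\le r\le1$, let
$$S_n^r=\sum_{j:\,|x_{j,n}|>rb_n}\frac{x_{j,n}}{b_n}L_{j,n},$$
so that $S_n^0=S_n/(b_n\gamma_n)$. For $r>0$, let $S^r=\sum_{j:\,|\xi_j|>r}\xi_jL_j$. By (4) and Lemma 1, $\|S_n^r-S^r\|\to0$ a.s.

Apply Lemma 3(i) with $\Delta=\{r'b_n<|x|\le rb_n\}$. Using (5) and $d_n=\Gamma(2-\beta)\gamma_n\sqrt{w_n}$, we obtain
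$$\limsup_n\mathbb E\|S_n^{r'}-S_n^r\|^2\le Cr^{2-\alpha},\qquad0\le r'<r\le1.$$

For $r'>0$, Fatou's lemma gives $\mathbb E\|S^{r'}-S^r\|^2\le Cr^{2-\alpha}$. Thus $S^r$ converges uniformly in probability as $r\downarrow0$. Its limit is a continuous version of $S$, because the $S^r(t)$ are partial sums of the series for $S(t)$.

The case $r'=0$ now shows that $\|S_n/(b_n\gamma_n)-S\|\to0$ in probability. Both coordinates converge in probability on the same space, which proves (a). ∎

### The sum in case (b)

*Covariances.* By (6), (F2) and Karamata's theorem,
$$\operatorname{Var}(X_1+\dots+X_m)=v(\mathbb R)\Big(2\sum_{i=0}^{m-1}U_i-m\Big)\sim\frac{2v(\mathbb R)\,m\gamma_m}{\Gamma(2+\beta)}=c_\beta^2d_m^2.\tag{10}$$
The sequence $d_m$ is regularly varying with index $H$. By stationarity, the covariances of $S_n/d_n$ converge to those of $c_\beta B_H$.

*Normality.* For a finite linear combination $Y_n=\sum_i\theta_iS_n(t_i)/d_n$, put $W_n=\sum_i\theta_iL_{1,n}(t_i)/\Gamma(2-\beta)$. The Poisson representation (3) gives $\operatorname{Var}Y_n=v(\mathbb R)\mathbb EW_n^2$ and
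$$-\log\mathbb Ee^{iY_n}=w_n\,\mathbb E\int\big(1-\cos(xW_n/\sqrt{w_n})\big)\rho(dx).$$
By (1) and (F2), $\mathbb EL_{1,n}(1)^3\le6nU_n^2/(w_n\gamma_n^3)=O(1)$. So $\mathbb E|W_n|^3$ is bounded. Since $|1-\cos z-z^2/2|\le\min(z^2,|z|^3)$, dominated convergence gives
$$\Big|\log\mathbb Ee^{iY_n}+\tfrac12\operatorname{Var}Y_n\Big|\le\int\min\Big(x^2\,\mathbb EW_n^2,\ \frac{|x|^3\,\mathbb E|W_n|^3}{\sqrt{w_n}}\Big)\rho(dx)\to0.$$

*Tightness.* Split $\{1,\dots,n\}$ into at most $\lceil1/\delta\rceil$ blocks of length $\lceil n\delta\rceil$, the last possibly shorter. Consider the event that the partial sums move by more than $\eta d_n$ within some block. By Lemma 3(i), its probability has limit superior at most $C\eta^{-2}\delta^{2H-1}=C\eta^{-2}\delta^\beta$. This tends to zero with $\delta$, which is the usual modulus-of-continuity criterion. Hence $S_n/d_n\Rightarrow c_\beta B_H$.

*Independence.* By (7) and (8), we can choose $r_n\downarrow0$ so slowly that $r_nb_n\to\infty$ and $M_n^{r_n}\to M$ in probability. Let $T_n$ be the partial sum process of $X^{\rm sm}$ at level $r_n$. It is independent of $M_n^{r_n}$, and Lemma 3(i) gives
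$$\mathbb E\|S_n-T_n\|^2/d_n^2\le Cv(\{|x|>r_nb_n\})\to0.$$
Thus $(T_n/d_n,M_n^{r_n})$ converges in law to $(c_\beta B_H,M)$ with independent components. Its distance from $(S_n/d_n,M_n/b_n)$ tends to zero in probability. This proves (b). ∎

## 6. The signs cannot be dropped

This section justifies the first correction in Section 1. It is not needed for the theorem.

**Proposition.** *Let $\alpha<2$ and $M_*=M([0,1])$. Then $\mathbb P(S(1)>0\mid M_*>x)\to1$ as $x\to\infty$.*

*Proof.* Since $R_1$ meets $[0,1]$, Lemma 2(i) gives
$$\xi_1^+\le M_*\le\xi_1^++|\xi_2|/(1-\beta).$$
We have $\mathbb P(\xi_1>x)\sim x^{-\alpha}$ and $\mathbb P(|\xi_2|>x)=O(x^{-2\alpha})$. Therefore
$$\mathbb P(M_*>x)\le\mathbb P(\xi_1>x-x^{2/3})+O(x^{-4\alpha/3})\sim\mathbb P(\xi_1>x).$$
So we may condition on the smaller event $\{\xi_1>x\}$ instead.

Under this conditioning, $\xi_1L_1(1)\to\infty$ in probability, because $L_1(1)>0$ a.s. The remainder $\sum_{j\ge2}\xi_jL_j(1)$ stays tight. Indeed, given everything except $\varepsilon_2,\varepsilon_3,\dots$, it is centred with variance at most
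$$\sum_{j\ge2}\big((\Gamma_j-\Gamma_1)/2\big)^{-2/\alpha}L_j(1)^2.$$
This bound is a.s. finite and independent of $\xi_1$. ∎

Flipping all the signs negates $S$ and leaves $M'$ unchanged. Hence $\mathbb P(S(1)>0\mid M'([0,1])>x)\le1/2$ for every $x$. So $(S,M')$ and $(S,M)$ have different laws, and $(S,M')$ cannot be the limit in (a).

The same bound $1/2$ would hold for $M$ if it were independent of $S$. The conclusion of [BT] that the sum and the maximum are asymptotically dependent for $\alpha<2$ therefore remains true.
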